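# Learning bounded-degree partial correlation graphs in subquadratic time by covariance queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether the graph of a sparse Gaussian graphical model can be found in less time than it takes to read its $n\times n$ covariance matrix $\Sigma$, given access to single entries of $\Sigma$. This was known for graphs of small treewidth. We show that for well-conditioned matrices no assumption on treewidth is needed. If $\Sigma$ is generic and its graph is connected with maximum degree $d$, then $\Sigma^{-1}$ can be computed exactly in time $\tilde O(n^{2-1/(5d+1)})$. For random edge weights the exponent is $17/9$, whatever the degree. For attractive models with edge weights bounded away from zero the time is $\tilde O(n\min\{\mathrm{diam}(G),\sqrt n\})$, which is nearly linear on expanders.

## 1. Introduction

Methods for finding the graph of a Gaussian graphical model range from the spanning tree algorithm of Chow and Liu (1968) to the penalized procedures used in high dimensions; Drton and Maathuis (2017) give a survey. The edges of the graph are the nonzero off-diagonal entries of the precision matrix $K=\Sigma^{-1}$. For a graph of bounded degree, $K$ is described by $O(n)$ numbers. However, $\Sigma$ is dense, and the standard procedures begin by forming all $n^2$ of its entries. For very large $n$ this first step is already the obstacle.

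Lugosi, Truszkowski, Velona and Zwiernik (2021) isolated this obstacle by letting the learner obtain entries of $\Sigma$ one at a time from a *covariance oracle*. They recover a generic model of treewidth $k$ and maximum degree $d$ in time $2^{O(k\log k)}\,d\,n\,\mathrm{polylog}(n)$. They also show that disconnected graphs, and graphs with unrestricted degrees, require order $n^2$ queries. Their bound is subquadratic only when $k=O(\log n/\log\log n)$, which excludes square grids, expanders, and almost all regular graphs of degree at least three. The question behind their work therefore remained open:

> **Can every connected graph of bounded degree be recovered faster than $\Sigma$ can be read?**

We answer it affirmatively for generic well-conditioned matrices. Our bounds concern the total running time, not only the number of queries. To our knowledge, they are the first subquadratic time bounds in this model that hold for all connected graphs of bounded degree.

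Without small separators there is nothing to divide and conquer, so we proceed differently. Query a set $R$ of rows of $\Sigma$, which we call *landmarks*. Since $\Sigma K=I$, a vertex $j\notin R$ and its neighbors index a linear dependency among the columns of these rows. Searching exhaustively for such dependencies takes time $n^{d+1}$. We show that each one can be assembled by repeatedly merging two pieces that are both large at a common landmark. We also show how to choose the landmarks so that few pieces are large at any one of them. The argument allows arbitrary signs, arbitrarily weak edges, and arbitrarily precise near-cancellations.

For attractive models, where all partial correlations are nonnegative, we give a second and much faster algorithm. Each vertex launches random walks that are conditioned to reach it. The walks cross the part of the graph already learned and wait at its boundary, where their labels reveal the next edges. On graphs of polylogarithmic diameter this takes nearly linear time, even when the treewidth is linear in $n$. This algorithm also tolerates noise.

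The results have limits. We assume a bound on the condition number, which Lugosi et al. (2021) do not need for small treewidth. The exponent in the general theorem approaches $2$ as $d$ grows. Except in Section 6, the oracle and the arithmetic are exact. Whether nearly linear time is possible for all graphs of bounded degree remains open.

We close with related work. Devroye et al. (2024) and Burova et al. (2026) use covariance queries to test properties of the graph. For shortest-path queries, Kannan et al. (2018) reconstruct bounded-degree graphs with $\tilde O(n^{3/2})$ queries, and Buraczewski and Gawrychowski (2026) with $n^{4/3+o(1)}$. Bennett et al. (2025) study effective resistance queries. Jambulapati et al. (2018) recover M-matrices approximately from matrix-vector products, which cost $n^2$ each in our model. Valiant (2015) finds large correlations in subquadratic time from the data vectors themselves, which the oracle does not provide.

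Several ingredients are borrowed. Turning overloaded vertices into landmarks is an idea of Thorup and Zwick (2001), used for reconstruction by Kannan et al. (2018). The leverage argument in Lemma 7 follows Cohen et al. (2015), and the search in Proposition 11 is the dyadic heavy-hitter search of Cormode and Muthukrishnan (2005). That a short dependency forces a correlated pair also underlies the rank bounds of Barak et al. (2011). Algorithm 1 is a form of orthogonal matching pursuit (Zhang, 2011). Section 3 applies Doob's transform to the walk-sum expansion of Malioutov et al. (2006).

## 2. Preliminaries and overview of the results

### 2.1 Graph-theoretic definitions

Graphs are simple and have vertex set $V=[n]$. We write $N[v]$ for the set consisting of $v$ and its neighbors, and $N[T]=\bigcup_{v\in T}N[v]$. Graph distance is denoted by $\mathrm{dist}$ and the diameter by $\mathrm{diam}(G)$. A set $S$ *separates* $A$ and $B$ if it meets every path from $A$ to $B$. Paths with one vertex count, so $S\supseteq A\cap B$.

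### 2.2 Partial correlation graphs

Let $\Sigma$ be positive definite and $K=\Sigma^{-1}$. The graph $G$ has an edge $ab$ whenever $a\ne b$ and $K_{ab}\neq0$. We write $\Sigma_{A,B}$ for a submatrix, $\Sigma_j$ and $K_j$ for columns, and $u1_A$ for the vector $u$ with its entries outside $A$ set to zero. Vector norms are Euclidean. Two assumptions are in force throughout.

**Assumption 1.** $G$ is connected and has maximum degree at most $d$.

**Assumption 2.** $I\preceq\Sigma\preceq\kappa I$.

If $\Sigma$ has condition number at most $\kappa_0$, then $\kappa_0\Sigma/\Sigma_{11}$ satisfies Assumption 2 with $\kappa=\kappa_0^2$. Under Assumption 2 we have $\|\Sigma_j\|\le\kappa$ and $\|K_j\|\le1$.

A query, an arithmetic operation or comparison on real numbers, and a uniform random draw each cost one unit of time. The algorithms know the parameters of the model, and "computing $K$" means listing its nonzero entries. The notation $\tilde O$ hides powers of $\log n$, and $\mathrm{poly}$ denotes a polynomial of absolute degree. *With high probability* means with probability $1-O(1/n)$.

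**Theorem 1** (Sullivant et al., 2010, Theorem 2.15). *If $\Sigma$ is positive definite and its inverse is supported on the diagonal and the edges of $G$, then for all $A,B\subseteq V$,*
$$\mathrm{rank}(\Sigma_{A,B})\le\min\{|S|: S\text{ separates }A\text{ and }B\}.$$
*On a dense open set of such matrices, equality holds for all $A,B$.*

As in Lugosi et al. (2021), we call $\Sigma$ *generic* if equality always holds. By Assumption 1, a generic matrix has no zero entries.

For $j\in S\subseteq V$, let $y^{j,S}\in\mathbb R^V$ be column $j$ of $\Sigma_{S,S}^{-1}$, padded with zeros. Then $\Sigma y^{j,S}$ agrees with $e_j$ on $S$.

**Lemma 2.** *We have $y^{j,S}_j\le K_{jj}$, with equality if and only if $N[j]\subseteq S$. In that case $y^{j,S}=K_j$.*

*Proof.* With $\bar S=V\setminus S$, the Schur complement formula gives
$$\Sigma_{S,S}^{-1}=K_{S,S}-K_{S,\bar S}K_{\bar S,\bar S}^{-1}K_{\bar S,S}.\tag{1}$$
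Entry $(j,j)$ of the subtracted matrix is nonnegative. It vanishes exactly when $K_{\bar S,j}=0$, and then so does all of column $j$. ∎

The following routine finds one column of $K$ within a list $L\ni j$ of candidates.

> **Algorithm 1: `Row`$(j,L)$**
> 1. Set $S\leftarrow\{j\}$.
> 2. Repeat $d$ times: compute $z=(\Sigma y^{j,S}-e_j)1_L$ and, if $z\ne0$, add to $S$ every $a$ with $z_a^2\ge\|z\|^2/(\kappa^2d)$.
> 3. Return $S$ and $y^{j,S}$.

**Lemma 3.** *`Row`$(j,L)$ takes time $|L|\,\mathrm{poly}(\kappa d)$ and returns a set of size at most $1+\kappa^2d^2$. If $N[j]\subseteq L$, the returned vector is $K_j$.*

*Proof.* Each iteration adds at most $\kappa^2d$ vertices, which gives the size and time bounds. Suppose that $N[j]\subseteq L$ and $J=N[j]\setminus S$ is nonempty. The vector $\delta=y^{j,S}-K_j$ is nonzero and supported on $S\cup J$, and $\Sigma\delta$ vanishes on $S$. Hence
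$$\|\delta\|^2\le\delta^{T}\Sigma\delta=\delta_J^Tz_J\le\|\delta\|\,\|z_J\|.$$
Thus $\|z_J\|\ge\|\delta\|\ge\|z\|/\kappa$, and some element of $J$ is added. After $d$ iterations $N[j]\subseteq S$, and Lemma 2 applies. ∎

Running `Row`$(j,V)$ for every $j$ takes quadratic time. We use this call only for a small fraction of the vertices.

### 2.3 Overview of the main results

We call $\Sigma$ *$\beta$-attractive*, for $\beta>0$, if $K_{ab}\le-\beta$ for every edge $ab$. Our first result needs no genericity.

**Theorem 5** (Simplified version). *If $\Sigma$ is $\beta$-attractive, then with high probability $K$ can be computed in time $\tilde O\big(\mathrm{poly}(\kappa/\beta)\,n\min\{\mathrm{diam}(G),\sqrt n\}\big)$.*

Our main result, proved in Sections 4 and 5, places no condition on the signs of the edge weights and no lower bound on their sizes.

**Theorem 12** (Simplified version). *If $\Sigma$ is generic, then with high probability $K$ can be computed in time $\tilde O\big(\mathrm{poly}(\kappa d)\,n^{2-1/(5d+1)}\big)$.*

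For typical weights, the degree disappears from the exponent.

**Theorem 14** (Simplified version). *If the edge weights are independent with densities at most $\phi$, then with probability $0.99-O(1/n)$, $K$ can be computed in time $\tilde O\big(\mathrm{poly}(\kappa d)(1+\phi)\,n^{17/9}\big)$.*

Proposition 16 shows that genericity cannot be dropped from Theorem 12. Theorem 17 extends Theorem 5 to noisy oracles.

## 3. Recovery of attractive models

In this section $\Sigma$ is $\beta$-attractive. The matrix $W=I-K$ has nonnegative entries and spectral norm at most $1-1/\kappa$, and
$$\Sigma=I+W\Sigma=\sum_{t\ge0}W^t.$$
In particular $\Sigma_{ab}\ge\beta^{\mathrm{dist}(a,b)}$. Since $\|K_j\|\le 1$, we have $\beta\le 1$ and all degrees are at most $\beta^{-2}$.

### 3.1 Conditioned walks

Fix a nonempty set $R\subseteq V$ and put $h=\sum_{r\in R}\Sigma_r$. A *particle with label $v$* starts at $r\in R$ with probability $\Sigma_{rv}/h_v$. When it is at $b$, it
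$$\text{moves to }c\text{ with probability }\frac{W_{bc}\Sigma_{cv}}{\Sigma_{bv}},\qquad\text{and dies with probability }\frac{\mathbb 1\{b=v\}}{\Sigma_{vv}}.\tag{2}$$
These probabilities sum to one because $\Sigma=I+W\Sigma$. A step from $b$ can be simulated with $O(\beta^{-2})$ queries once $K_b$ is known.

The ratios in (2) telescope. Hence a trajectory $b_0,\dots,b_t$ with $b_0\in R$ and $b_t=v$ has probability $W_{b_0b_1}\cdots W_{b_{t-1}b_t}/h_v$. These probabilities also sum to one, so the particle eventually dies at $v$.

For $T\subsetneq V$ and $v,c\notin T$, let $p_T(v,c)$ be the probability that $c$ is the first vertex outside $T$ visited by a particle with label $v$.

**Lemma 4.**

1. *Some $c\notin T$ has $p_T(c,c)\ge1/\kappa$.*
2. *If $v,c\notin T$ are adjacent, then $p_T(v,c)\ge\beta^2p_T(c,c)$.*
3. *A particle with label $v$ makes $t$ or more moves with probability at most $\kappa\sqrt n\,e^{-t/\kappa}\beta^{-\mathrm{dist}(v,R)}$.*

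*Proof.* For $c\notin T$, let $H_c$ be the total $W$-weight of the walks from $R$ to $c$ in which every vertex but the last lies in $T$. Put $H_c=0$ for $c\in T$. Splitting a trajectory at its first vertex outside $T$ gives
$$p_T(v,c)=H_c\Sigma_{cv}/h_v.$$
Summing over $c$, we get $h_v=(\Sigma H)_v$ for every $v\notin T$. Thus $H\neq0$ and
$$\sum_cH_ch_c=H^T\Sigma H\le\kappa\sum_cH_c^2.$$
So some $c$ has $H_c>0$ and $h_c\le\kappa H_c$. Since $\Sigma_{cc}\ge1$, the first claim follows.

For adjacent $v$ and $c$, the identity $\Sigma=I+W\Sigma$ gives $\Sigma_{vc}\ge\beta\Sigma_{cc}$ and $h_c\ge\beta h_v$. This proves the second claim.

Finally, the probability of exactly $s$ moves is $\sum_{r\in R}(W^s)_{rv}/h_v\le\sqrt n(1-1/\kappa)^s/h_v$. Sum over $s\ge t$ and use $h_v\ge\beta^{\mathrm{dist}(v,R)}$. ∎

### 3.2 Recovering the graph

Let $M=\lceil128\kappa^2\beta^{-4}\ln n\rceil$. The algorithm maintains the set $T$ of vertices whose columns are known. A vertex $c\notin T$ is *ready* if at least $M/(2\kappa)$ particles with label $c$ are waiting at $c$.

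> **Algorithm 2: `ReconstructAttractive`$(R)$**
> 1. Start $M$ independent particles with each label $v\in V$. Set $T\leftarrow\emptyset$.
> 2. While some vertex is ready, take the smallest ready vertex $c$ and do the following.
>    - Let $S$ consist of $c$, its neighbors in $T$, and the labels $v$ of particles waiting at $c$ that satisfy $\Sigma_{cv}\ge\beta$.
>    - Output $y^{c,S}$ as column $c$ of $K$, and add $c$ to $T$.
>    - Advance each particle at $c$ by (2) until it dies or reaches a vertex outside $T$.

**Theorem 5.** *If $\Sigma$ is $\beta$-attractive, then with high probability Algorithm 2 computes $K$ in time*
$$O(n|R|)+\tilde O\Big(\mathrm{poly}(\kappa/\beta)\sum_{v\in V}\big(1+\mathrm{dist}(v,R)\big)\Big).$$
*Consequently, with high probability $K$ can be computed in time $\tilde O\big(\mathrm{poly}(\kappa/\beta)\,n\min\{\mathrm{diam}(G),\sqrt n\}\big)$.*

*Proof.* Draw all $nM$ trajectories in advance. They determine sets $\emptyset=T_0\subseteq T_1\subseteq\cdots$ as follows. For $v,c\notin T_i$, let $\hat p_i(v,c)$ be the fraction of trajectories with label $v$ whose first vertex outside $T_i$ is $c$. To obtain $T_{i+1}$, add the smallest $c\notin T_i$ with $\hat p_i(c,c)\ge1/(2\kappa)$, if there is one. The algorithm follows this sequence as long as the columns it has output are correct.

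The sets $T_i$ depend on the trajectories, so some care is needed to apply concentration. For each $v$, define $T_i^v$ in the same way, except that $v$ is never chosen. These sets are independent of the trajectories with label $v$, and $T_i^v=T_i$ whenever $v\notin T_i$. Apply Hoeffding's inequality conditionally on the other labels, with a union bound over $v$, $c$ and $i<n$. With probability at least $1-2/n$,
$$|\hat p_i(v,c)-p_{T_i}(v,c)|\le\frac{\beta^2}{8\kappa}\qquad\text{for all }i<n\text{ and }v,c\notin T_i.$$

On this event, Lemma 4(1) shows that some vertex is ready whenever $T_i\ne V$. If $c$ is ready, then $p_{T_i}(c,c)\ge3/(8\kappa)$. By Lemma 4(2), every neighbor $v\notin T_i$ of $c$ has $\hat p_i(v,c)\ge\beta^2/(4\kappa)>0$. It also has $\Sigma_{cv}\ge\beta$, so it is placed in $S$. The neighbors in $T_i$ are known from earlier columns. Hence $N[c]\subseteq S$, and the column is correct by Lemma 2.

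Starting the particles takes time $O(n|R|)+\tilde O(nM)$. Every $v\in S$ has $\Sigma_{cv}\ge\beta$, so $|S|\le\kappa^2/\beta^2$ and each inversion takes time $\mathrm{poly}(\kappa/\beta)$. The ready vertices are maintained with counters and a priority queue, and the remaining work is charged to the steps of the particles. By Lemma 4(3), with high probability every particle with label $v$ makes $O\big(\kappa\,\mathrm{dist}(v,R)\ln(1/\beta)+\kappa\ln(\kappa Mn)\big)$ moves. This proves the first bound.

If $|R|=1$, all distances are at most $\mathrm{diam}(G)$. Now let $R$ consist of $\lceil\sqrt n\rceil$ uniform random vertices. A ball of radius $\rho$ contains at least $\min\{\rho,n\}$ vertices, so with high probability all distances to $R$ are $O(\sqrt n\log n)$. Run the two versions in parallel and stop when either finishes. ∎

## 4. Landmarks in bounded degree graphs

With mixed signs, $\Sigma$ no longer defines transition probabilities, and we turn to linear algebra. In this section and the next, $q$ is a positive integer with $q^2\le n$, and
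$$D=d+1,\qquad\eta=\frac1{2\kappa^2D^5q}.$$
We shall use about $n/q$ landmarks. A *group* is a nonempty set of at most $D$ vertices.

### 4.1 Leverage and cores

For $P\subseteq V$, let $\mathcal U_P$ be the span of the columns $\Sigma_a$, $a\in P$. For $R\subseteq V$, write $\|u\|_R=\|u1_R\|$. The *leverage* of a vertex $w$ for $P$ is
$$\tau_R(w,P)=\sup_{u\in\mathcal U_P}\frac{u_w^2}{\|u\|_R^2},$$
where $0/0=0$ and $x/0=\infty$ for $x>0$. Put $\Gamma=\Sigma_{P,R}\Sigma_{R,P}$, with pseudoinverse $\Gamma^+$. The leverage equals $\Sigma_{w,P}\Gamma^+\Sigma_{P,w}$ if $\Sigma_{P,w}$ lies in the range of $\Gamma$, and is infinite otherwise. In particular,
$$\sum_{r\in R}\tau_R(r,P)=\mathrm{rank}(\Sigma_{R,P})\le|P|.\tag{3}$$

The *core* of $P$ is
$$T_R(P)=P\cup\{w:\tau_R(w,P)>1\}.$$
For a group it can be computed in time $O(nD^3)$. It can only shrink as $R$ grows, and it is disjoint from $R$ whenever $P$ is.

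The next lemma, a discrete Caccioppoli-type estimate, says that the small entries of a vector in $\mathcal U_P$ are generated near its large entries.

**Lemma 6.** *Let $u\in\mathcal U_P$ and $T\supseteq P$, and suppose that $|u_w|\le\theta$ for all $w\notin T$. Then $u1_{V\setminus T}=\Sigma\xi$, where $\xi$ is supported on $N[T]$ and $\|\xi\|^2\le D^2|T|\theta^2$.*

*Proof.* Let $\xi=K(u1_{V\setminus T})$. If $b\notin N[T]$, then $\xi_b=(Ku)_b=0$, because $Ku$ is supported on $P$. For every $b$, the column $K_b$ has norm at most $1$ and at most $D$ nonzero entries, so $\xi_b^2\le D\theta^2$. Finally, $|N[T]|\le D|T|$. ∎

A *test vector* is a vector $\Sigma(K_j1_P)\in\mathcal U_P$, where $j\in V$ and $\emptyset\ne P\subseteq N[j]$. Taking $P=\{j\}$ gives a nonzero multiple of $\Sigma_j$. Test vectors appear only in the analysis.

Let $\ell=\lceil(D+2)\log_2n\rceil$. Let $R_0$ be the union of $\ell$ independent random sets, each containing every vertex independently with probability $1/q$.

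**Lemma 7.** *With high probability, $R_0$ has the following properties.*

1. *$1\le|R_0|\le2\ell n/q$.*
2. *$|T_{R_0}(P)|\le5Dq$ for every group $P$.*
3. *For every test vector $u$, fewer than $q$ vertices $w$ satisfy $|u_w|>\max_{r\in R_0}|u_r|$.*

*Proof.* Let $Q$ be one of the $\ell$ random sets, and fix a group $P$. The event $\tau_{Q\setminus\{w\}}(w,P)>1$ is independent of whether $w\in Q$, and it implies $\tau_{Q\cup\{w\}}(w,P)>1/2$. Therefore, by (3),
$$\mathbb E\,|T_Q(P)\setminus P|\le\sum_w\mathbb P\big(\tau_{Q\setminus\{w\}}(w,P)>1\big)\le q\,\mathbb E\,\big|\{w\in Q:\tau_Q(w,P)>1/2\}\big|\le2Dq.$$
By Markov's inequality, $|T_Q(P)|\le5Dq$ with probability at least $1/2$. So property 2 fails for $P$ with probability at most $2^{-\ell}$.

Next, fix a test vector and $q$ of its largest coordinates in absolute value. The set $Q$ misses all of them with probability $(1-1/q)^q\le1/2$, so $R_0$ does so with probability at most $2^{-\ell}$. There are at most $n^D$ groups and $n2^D$ test vectors. A union bound gives properties 2 and 3 and shows that $R_0\ne\emptyset$. The upper bound on $|R_0|$ is Chernoff's inequality. ∎

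For the rest of this section, $R_0$ has these properties and $R\supseteq R_0$.

**Lemma 8.** *If $u=\Sigma(K_j1_P)$ is a test vector and $P\cap R=\emptyset$, then $\max_{r\in R}u_r^2\ge D^2\eta\,\|u\|_R^2$.*

*Proof.* Let $\theta=\max_{r\in R}|u_r|$ and $T=P\cup\{w:|u_w|>\theta\}$. Then $T\cap R=\emptyset$ and $|T|\le2Dq$. By Lemma 6,
$$\|u\|_R^2\le\|\Sigma\xi\|^2\le2\kappa^2D^3q\,\theta^2=\frac{\theta^2}{D^2\eta}.\qquad∎$$

### 4.2 Merging pieces of a neighborhood

Call a landmark $r\in R$ *heavy* for $P$ if $\tau_R(r,P)\ge\eta$. The following proposition is the only place where the proof of Theorem 12 uses genericity.

**Proposition 9.** *Let $\Sigma$ be generic and $N[j]\cap R=\emptyset$. In every partition of $N[j]$ into at least two nonempty parts, some two parts have a common heavy landmark.*

*Proof.* Let $P_1,\dots,P_t$ be the parts, and put $u^i=\Sigma(K_j1_{P_i})$. Then $\sum_iu^i=e_j$, which vanishes on $R$.

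*Case I: some $u^i$ does not vanish on $R$.* Choose $i$ maximizing $\|u^i\|_R$. By Lemma 8, some $r\in R$ has $(u^i_r)^2\ge D^2\eta\|u^i\|_R^2>0$. The at most $D$ numbers $u^1_r,\dots,u^t_r$ sum to zero, so some $i'\ne i$ satisfies
$$(u^{i'}_r)^2\ge(u^i_r)^2/D^2\ge\eta\|u^i\|_R^2\ge\eta\|u^{i'}\|_R^2.$$
Thus $r$ is heavy for both $P_i$ and $P_{i'}$.

*Case II: every $u^i$ vanishes on $R$.* We claim that $\Sigma_{R,j}$ lies in the column span of $\Sigma_{R,P_i}$ for every $i$. This is clear if $j\in P_i$, so suppose otherwise. Since $K_j1_{P_i}\ne0$, the columns of $\Sigma_{R,P_i}$ are dependent. By genericity, $R$ and $P_i$ have a separator $S$ with
$$|S|=\mathrm{rank}(\Sigma_{R,P_i})<|P_i|.$$
Pick $a\in P_i\setminus S$. As $a$ is adjacent to $j$, a path from $R$ to $j$ avoiding $S$ would give such a path from $R$ to $a$. Hence $S$ also separates $R$ and $P_i\cup\{j\}$. By Theorem 1, adding column $j$ does not increase the rank, which proves the claim.

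So every $\mathcal U_{P_i}$ contains a vector that agrees with $\Sigma_j$ on $R$. The entries of $\Sigma_j$ are nonzero. Lemma 8, applied to $\Sigma_j$, now gives a landmark that is heavy for all the parts. ∎

### 4.3 Balancing and searching

Proposition 9 is useful only if no landmark is heavy for too many groups. The next routine enlarges $R$ to ensure this for a given family $\mathcal P$ of groups.

> **Algorithm 3: `Balance`$(\mathcal P)$**
> 1. For each size $s$ occurring in $\mathcal P$, draw $\lceil4nq^{-2}\ln n\rceil$ members of size $s$, uniformly with replacement. Add all vertices of their cores $T_{R_0}(P)$ to $R$.
> 2. Delete from $\mathcal P$ every group that meets $R$.

**Proposition 10.** *Suppose that $\mathcal P$ has $M_s$ members of size $s$ before the call. `Balance` adds $\tilde O(D^2n/q)$ landmarks and takes time $\tilde O\big(\mathrm{poly}(D)(n^2/q^2+|\mathcal P|)\big)$. With probability at least $1-Dn^{-3}$, after the call,*
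$$\sum_{P\in\mathcal P:\,|P|=s}\tau_R(r,P)\le5\kappa^2D^4q^3\,\frac{M_s}{n}\qquad\text{for all }s\text{ and all }r\in R.\tag{4}$$

*Proof.* The size and time bounds follow from Lemma 7(2) and the cost of computing a core.

Fix $s$. A vertex lying in more than $M_sq^2/n$ of the cores $T_{R_0}(P)$ with $|P|=s$ is added to $R$, except with probability $n^{-4}$. Assume that all such vertices are added, for every $s$. For a surviving group $P$, the core $T_R(P)$ is contained in $T_{R_0}(P)$ and is disjoint from $R$. Hence every vertex lies in at most $M_sq^2/n$ of the cores $T_R(P)$ of surviving groups of size $s$. It therefore lies in at most $DM_sq^2/n$ of the sets $N[T_R(P)]$.

Let $P$ survive, and take $u\in\mathcal U_P$ and $r\in R$. By the definition of the core, Lemma 6 applies with $T=T_R(P)$ and $\theta=\|u\|_R$. As $r\notin T$, we have $u_r=(\Sigma\xi)_r$. The Cauchy–Schwarz inequality and $|T|\le5Dq$ give
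$$\tau_R(r,P)\le5D^3q\sum_{b\in N[T_R(P)]}\Sigma_{rb}^2.$$
Sum over $P$ and use $\sum_b\Sigma_{rb}^2\le\kappa^2$. ∎

There will be too many groups to compare each with every landmark. Linear sketches let us find the heavy landmarks directly.

**Proposition 11.** *After randomized preprocessing in time $\tilde O(Dn|R|)$, the following holds with probability at least $1-n^{-2}$. For every group $P$, one can compute in time $\tilde O(\mathrm{poly}(D)/\eta)$ a list $L(P)$ with*
$$\{r\in R:\tau_R(r,P)\ge\eta\}\subseteq L(P)\subseteq\{r\in R:\tau_R(r,P)\ge\eta/9\}.$$

*Proof.* We use the following standard fact (Vershynin, 2018, Theorem 4.6.1). Let $\Phi$ have $k\ge C(s+\log(1/\delta))$ rows of independent uniform signs, where $C$ is an absolute constant. Then, with probability at least $1-\delta$, the inequalities $\frac12\|x\|^2\le\|\Phi x\|^2/k\le\frac32\|x\|^2$ hold for all $x$ in any one fixed subspace of dimension at most $s$.

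Take such a matrix with columns indexed by $R$. Build a balanced binary tree with leaf set $R$, and identify each node with its set $B$ of leaves. At each node store $Y^B=\Phi_{\cdot,B}\Sigma_{B,V}$. The matrix at an internal node is the sum of those at its children, so this takes time $O(kn|R|)$.

For a group $P$, put
$$\Gamma_B=\Sigma_{P,B}\Sigma_{B,P},\qquad\tilde\Gamma_B=(Y^B_{\cdot,P})^TY^B_{\cdot,P}/k.$$
There are at most $2n^{D+1}$ pairs $(B,P)$. For a suitable $k=O(D\log n)$, with probability at least $1-n^{-2}$ all of them satisfy $\frac12\Gamma_B\preceq\tilde\Gamma_B\preceq\frac32\Gamma_B$. Then $\tilde\Gamma_R$ and $\Gamma_R$ have the same kernel, and $\frac23\Gamma_R^+\preceq\tilde\Gamma_R^+\preceq2\Gamma_R^+$. So $\mathrm{tr}(\tilde\Gamma_B\tilde\Gamma_R^+)$ is within a factor of $3$ of
$$\mathrm{tr}(\Gamma_B\Gamma_R^+)=\sum_{r\in B}\tau_R(r,P).$$

Descend from the root, entering only nodes whose estimate is at least $\eta/3$, and output the leaves entered. This gives both inclusions. By (3), at most $9D/\eta$ nodes are entered on each level. Each estimate takes time $\tilde O(\mathrm{poly}(D))$. ∎

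## 5. Recovery of bounded degree graphs

### 5.1 Generic matrices

The main algorithm grows a family of groups until it contains the closed neighborhood of every vertex that is not near a landmark. The few remaining vertices are handled by `Row`.

> **Algorithm 4: `Reconstruct`$(q)$**
> 1. Draw $R_0$. Set $R\leftarrow R_0$, and let $\mathcal P$ consist of all singletons.
> 2. Repeat $d$ times:
>    - Call `Balance`$(\mathcal P)$.
>    - Build fresh sketches and compute $L(P)$ for all $P\in\mathcal P$ with $|P|\le d$.
>    - For each $r\in R$, sort the groups with $r\in L(P)$ by size. For each pair $P,P'$ of these with $|P|+|P'|\le D$, add $P\cup P'$ to $\mathcal P$ if they are disjoint.
> 3. Compute $K_j$ by `Row`$(j,V)$, first for $j\in R$ and then for the rest of $N[R]$.
> 4. For each $j\notin N[R]$, output $y^{j,P}$ for the group $P\in\mathcal P$ containing $j$ that maximizes $y^{j,P}_j$.

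**Theorem 12.** *Let $\Sigma$ be generic and satisfy Assumptions 1 and 2. There is a randomized algorithm that, with high probability, computes $K$ exactly with time and query complexity*
$$\tilde O\big(\mathrm{poly}(\kappa d)\,n^{2-1/(5d+1)}\big).$$

**Remark 13.** For fixed $d$, the bound stays subquadratic for condition numbers up to $n^{c/d}$, with $c>0$ an absolute constant. The theorem also holds without genericity if all off-diagonal entries of $K$ are nonpositive, however small they are. In that case $\Sigma$ has positive entries. A part not containing $j$ then gives a strictly negative vector $u^i$, so Case II of Proposition 9 cannot occur.

*Proof of Theorem 12.* Put
$$A=1620\kappa^6D^{17},\qquad q=\big\lfloor(n/A^d)^{1/(5d+1)}\big\rfloor,\qquad\Lambda=Aq^5.$$
If $q=0$, then $n^{1/(5d+1)}<A^{1/5}$, and running `Row`$(j,V)$ for all $j$ meets the bound. Otherwise
$$\Lambda^d\le n/q,\qquad q\ge\tfrac12A^{-1/5}n^{1/(5d+1)},$$
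and we run Algorithm 4. With high probability, the conclusions of Lemma 7 and of Propositions 10 and 11 hold in every round. We assume that they do.

*Correctness.* The columns found in step 3 are correct by Lemma 3. Let $j\notin N[R]$, where $R$ is the final set of landmarks. No subset of $N[j]$ is ever deleted from $\mathcal P$. Initially $N[j]$ is partitioned into at most $D$ members of $\mathcal P$. As long as this partition has two or more parts, Propositions 9 and 11 show that the next round adds the union of two of them. Hence $N[j]\in\mathcal P$ after $d$ rounds. By Lemma 2, step 4 outputs $K_j$.

*Number of groups.* Consider a round that starts with $M_s$ groups of size $s$. By (3), each list $L(P)$ has at most $9D/\eta$ elements. By (4), each landmark lies in the lists of at most $45\kappa^2D^4q^3M_{s'}/(\eta n)$ groups of size $s'$. So the number of triples $(r,P,P')$ examined with $|P|=s$ and $|P'|=s'$ is at most
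$$\frac{405\kappa^2D^5q^3}{\eta^2}\cdot\frac{M_sM_{s'}}n=\frac{\Lambda}{D^2}\cdot\frac{M_sM_{s'}}n.\tag{5}$$

We claim that at most $n\Lambda^{s-1}$ groups of size $s$ are created during the whole run. This holds for $s=1$. Assume it for all sizes below $s$. By (5), each round and each pair of sizes with sum $s$ contribute at most $n\Lambda^{s-1}/D^2$ triples. There are $d$ rounds and fewer than $D$ such pairs, which proves the claim.

*Running time.* The final set of landmarks has size $\tilde O(D^3n/q)$. Computing the sampled cores, building the sketches, and step 3 therefore take time $\tilde O(\mathrm{poly}(\kappa d)\,n^2/q)$.

In each round, lists are computed for at most $dn\Lambda^{d-1}$ groups, and $1/\eta\le\Lambda$. Together with (5), this shows that the lists, the merging, and step 4 take time $\tilde O(\mathrm{poly}(d)\,n\Lambda^d)$. Since $\Lambda^d\le n/q$, the total time is $\tilde O(\mathrm{poly}(\kappa d)\,n^2/q)$. The lower bound on $q$ completes the proof. ∎

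### 5.2 Random edge weights

The $d$ rounds of merging guard against near-cancellations. When the weights are random such cancellations are rare, and most edges can be found from a single landmark.

**Theorem 14.** *Fix a graph $G$ satisfying Assumption 1, and fix the diagonal of $K$. Let the entries $K_{ab}=K_{ba}$ on the edges be independent, with densities at most $\phi$, and suppose that Assumption 2 holds almost surely. There is a randomized algorithm that, for every $\epsilon\in(0,1)$, with probability at least $1-\epsilon-O(1/n)$ computes $K$ in time*
$$\tilde O\big(\mathrm{poly}(\kappa d)(1+\phi/\epsilon)\,n^{17/9}\big).$$

Such a matrix is almost surely generic. Indeed, diagonal rescaling preserves ranks, so Theorem 1 provides a generic matrix with the prescribed diagonal. The relevant minors are thus rational functions of the edge weights that do not vanish identically.

We may assume $n\ge4$. Put $q=\lceil n^{1/9}\rceil$ and $\zeta=1/(2\kappa q^2)$.

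> **Algorithm 5: `ReconstructRandom`**
> 1. Draw $R_0$, set $R\leftarrow R_0$, and call `Balance` on the family of singletons.
> 2. For $a\notin R$, let $r_a\in R$ maximize $|\Sigma_{ra}|$. For $r\in R$, let $B(r)=\{a\notin R:\tau_R(r,\{a\})\ge\zeta^2\eta\}$.
> 3. Compute $K_j$ by `Row`$(j,V)$ for $j\in N[R]$.
> 4. For each other $j$, let $(S,y)$ be the output of `Row`$(j,L_j)$, where $L_j=\{j\}\cup B(r_j)\cup\{c\notin R:j\in B(r_c)\}$.
>    - If $\Sigma y$ does not vanish on $R$, output the column found by `Row`$(j,V)$.
>    - Otherwise, output the column found by `Row`$(j,L'_j)$, where $L'_j=\{j\}\cup\{c\notin R:\tau_R(r_c,S)\ge\eta\}$.

For an edge $P=\{j,c\}$ and a vertex $w$, define the row vector $H_w=\Sigma_{w,P}\Sigma_{P,P}^{-1}$. Let $Q_P$ consist of the $\lceil6\kappa^4D^2q\rceil$ vertices with the largest $\|H_w\|$, with ties broken by index, or of all vertices if there are fewer. Call the edge *bad* if some $w\in Q_P$ satisfies $|\Sigma_{wc}|<\zeta|\Sigma_{wj}|$ or $|\Sigma_{wj}|<\zeta|\Sigma_{wc}|$.

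**Lemma 15.** *Each edge is bad with probability $O(\kappa^4D^2\phi/q)$. Suppose that $R_0$ has the properties in Lemma 7. If an edge $jc$ is not bad and $j,c\notin R$, then $c\in B(r_j)$ or $j\in B(r_c)$.*

*Proof.* Condition on all weights except $K_{jc}$. The vectors $H_w$ with $w\in P$ are unit coordinate vectors, and the others are the rows of $-K_{\bar P,\bar P}^{-1}K_{\bar P,P}$. So all $H_w$, and hence $Q_P$, are fixed. By (1),
$$\Sigma_{P,P}^{-1}=\begin{pmatrix}a&t\\t&b\end{pmatrix},$$
where $a$, $b$ and $t-K_{jc}$ are fixed. The eigenvalues of this matrix lie in $[1/\kappa,1]$.

Write $x=\Sigma_{wj}$ and $x'=\Sigma_{wc}$, so that $H_{wj}=ax+tx'$ and $H_{wc}=tx+bx'$. If $|x'|<\zeta|x|$, then $|H_{wj}|\ge|x|/(2\kappa)>0$ and
$$|tH_{wj}-aH_{wc}|=(ab-t^2)|x'|\le\zeta|x|.$$
So $t$ lies within $2\kappa\zeta=q^{-2}$ of the fixed number $aH_{wc}/H_{wj}$. This has probability at most $2\phi/q^2$. A union bound over $Q_P$ and the two directions gives the first claim.

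For the second claim, assume by symmetry that $\theta=|\Sigma_{r_jj}|\ge|\Sigma_{r_cc}|$. Let $T$ consist of $j$, $c$, and the vertices at which $\Sigma_j$ or $\Sigma_c$ exceeds $\theta$ in absolute value. Lemma 7(3) gives $|T|\le2q$. Lemma 6, applied to both columns, gives
$$\sum_{w\notin T}\|\Sigma_{w,P}\|^2\le4\kappa^2D^2q\,\theta^2.$$
For every $w$ we have $\|H_w\|\le\|\Sigma_{w,P}\|\le\kappa\|H_w\|$. So $\|H_w\|\ge\|H_{r_j}\|$ implies $\|\Sigma_{w,P}\|\ge\theta/\kappa$, which holds for at most $2q+4\kappa^4D^2q$ vertices. Hence $r_j\in Q_P$. Since the edge is not bad, Lemma 8 gives
$$\Sigma_{r_jc}^2\ge\zeta^2\theta^2\ge\zeta^2\Sigma_{r_cc}^2\ge\zeta^2\eta\,\|\Sigma_c\|_R^2.$$
That is, $c\in B(r_j)$. ∎

*Proof of Theorem 14.* Assume the conclusions of Lemma 7 and Proposition 10. By Lemma 8, $\tau_R(r_c,\{c\})\ge\eta$ for every $c\notin R$.

*Correctness.* By Lemma 3, it suffices to show that $N[j]\subseteq L'_j$ whenever $\Sigma y$ vanishes on $R$. Put $S'=S\setminus\{j\}$. Then $\Sigma y$ vanishes on $R\cup S'$, so $\mathrm{rank}(\Sigma_{R\cup S',S})\le|S'|$. By genericity, $R\cup S'$ and $S$ have a separator of size at most $|S'|$. It must contain $S'$, so it equals $S'$.

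Thus $S'$ separates $R$ from $j$, and hence from every neighbor $c$ of $j$. By Theorem 1, $\mathrm{rank}(\Sigma_{R\cup S',S'\cup\{c\}})\le|S'|$. As $\Sigma_{S',S'}$ is invertible, $\Sigma_{R,c}$ lies in the column span of $\Sigma_{R,S'}$. Therefore $\tau_R(r_c,S)\ge\tau_R(r_c,\{c\})\ge\eta$, and $c\in L'_j$.

*Running time.* We omit factors of $\mathrm{poly}(\kappa d)$ and logarithms. Steps 1–3, the vanishing tests, and the leverages $\tau_R(\cdot,S)$ take time $n^2/q$ in total. By (4), each $B(r)$ has size $O(q^8)$, so $\sum_j|L_j|=O(nq^8)$. Also by (4), each landmark equals $r_c$ for $O(q^4)$ vertices $c$. With (3), this shows that each $L'_j$ has size $O(q^5)$ and can be listed within that time.

If $j\notin N[R]$ lies on no bad edge, Lemma 15 gives $N[j]\subseteq L_j$. Then $y=K_j$, and $\Sigma y$ vanishes on $R$. So step 4 calls `Row`$(j,V)$ only for endpoints of bad edges. By Lemma 15 and Markov's inequality, with probability at least $1-\epsilon$ there are $O(\phi n/(\epsilon q))$ of these. The total time is of order $(1+\phi/\epsilon)n^2/q+nq^8$, as claimed. ∎

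### 5.3 A lower bound

Connectedness, bounded degree and good conditioning do not suffice by themselves.

**Proposition 16.** *Let $n\ge4$. For every randomized algorithm making at most $k$ queries, there is a matrix $\Sigma$ with condition number below $4$ and a connected graph of maximum degree at most $6$ on which the algorithm returns the wrong graph with probability at least*
$$\frac12-\frac{k}{(n-2)(n-3)}.$$

*Proof.* Let $K$ have unit diagonal, entries $-1/4$ on the edges of the path $1,\dots,n$, and zeros elsewhere. The eigenvalues of $\Sigma=K^{-1}$ lie in $(2/3,2)$. For $j-i\ge3$, let $\Sigma^{ij}=\Sigma+(e_ie_j^T+e_je_i^T)/10$, which has condition number below $4$. By the Woodbury identity,
$$(\Sigma^{ij})^{-1}=K-\frac1{99}\begin{pmatrix}K_i&K_j\end{pmatrix}\begin{pmatrix}-1&10\\10&-1\end{pmatrix}\begin{pmatrix}K_i&K_j\end{pmatrix}^T.$$
The columns $K_i$ and $K_j$ have disjoint supports. So only entries within $N[i]\cup N[j]$ change, each by at most $10/99$. The new graph contains the path and the edge $ij$, and has maximum degree at most $6$.

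Present $\Sigma$ with probability $1/2$, and otherwise $\Sigma^{ij}$ for a uniform choice among the $(n-2)(n-3)/2$ pairs. The runs on $\Sigma$ and $\Sigma^{ij}$ coincide unless the run on $\Sigma$ queries the pair $\{i,j\}$. This has probability at most $2k/((n-2)(n-3))$, and the bound follows. ∎

## 6. Reconstruction using noisy covariance oracles

Suppose that the oracle returns entries of a symmetric matrix $\hat\Sigma$ with $\max_{a,b}|\hat\Sigma_{ab}-\Sigma_{ab}|\le\epsilon$. Lugosi et al. (2021) recover trees in this setting when $\epsilon$ is exponentially small in the diameter. We obtain a guarantee of the same type for attractive models on arbitrary connected graphs of bounded degree.

Run Algorithm 2 on $\hat\Sigma$ with three changes. When forming $S$, use the threshold $\beta/2$ in place of $\beta$. In each computed column, set to zero the off-diagonal entries below $\beta/2$ in absolute value. In (2), replace negative estimated probabilities by zero and renormalize.

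**Theorem 17.** *There is an absolute constant $C$ such that the following holds. If $\Sigma$ is $\beta$-attractive and*
$$\epsilon\le\beta^{\mathrm{diam}(G)}\Big(\frac{\beta}{\kappa n}\Big)^C,$$
*then with high probability the modified algorithm recovers $G$ within the bounds of Theorem 5.*

*Proof.* We couple the noisy run with a successful exact run. For $C$ large, $\epsilon\le\beta/(8n)$.

Suppose that all particles have moved identically so far. Then both runs select the same vertex $c$. The noisy set $S$ contains $N[c]$, and its members satisfy $\Sigma_{cv}\ge\beta/4$, so $|S|\le16\kappa^2/\beta^2$. Since $\Sigma_{S,S}\succeq I$ and $\|\hat\Sigma_{S,S}-\Sigma_{S,S}\|\le n\epsilon\le1/2$, the two inverses differ by at most $2n\epsilon\le\beta/4$ in spectral norm. Thresholding therefore gives the correct support, with entries accurate to within $2n\epsilon$.

Every entry of $\Sigma$ is at least $\beta^{\mathrm{diam}(G)}$, and $\Sigma_{av}\le\Sigma_{bv}/\beta$ whenever $a\in N[b]$. So each starting, moving or dying probability is estimated to within $O(n\epsilon\beta^{-\mathrm{diam}(G)-1})$. Each random choice thus differs from the exact one by $O(n^2\epsilon\beta^{-\mathrm{diam}(G)-1})$ in total variation.

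The exact run makes at most $(\kappa n/\beta)^{O(1)}$ random choices. For $C$ large enough, the two runs can be coupled to agree in all of them with high probability. ∎

For fixed $\kappa$ and $\beta$ and logarithmic diameter, an inverse polynomial accuracy suffices. In the Gaussian case the sample covariance attains this accuracy with polynomially many observations, and only $\tilde O(n)$ of its entries ever need to be computed.
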